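# Absorption of all bosonic partial waves by black three-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the absorption of the bosonic fields of type IIB supergravity by a three-brane at any temperature, including the fields that mix with the ten-dimensional graviton. For waves incident normally to the brane, the linearized equations split completely into channels, each governed by one second order equation. The polarizations that define the channels do not depend on the frequency. We find the absorption probability of every channel in closed form at leading order in the energy, at any distance from extremality. In the extremal limit we find it at all energies: it equals that of a dilaton partial wave with angular momentum shifted by $0$, $\pm1$ or $\pm2$.

## 1. Introduction

The three-brane geometry joins flat space to a throat that is dual to large $N$ Yang-Mills theory [1]. A wave sent in from infinity is partly reflected and partly absorbed at the horizon. The absorption probability measures a spectral function of the gauge theory, dressed by the passage through the region in between. Such calculations gave some of the first evidence for the duality [2].

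Mathur and Matusis [3] treated the fields that do not mix with the graviton, on the extremal brane and at leading order in the energy. They found probabilities for all of these except one two-form, whose components stayed coupled apart from the s-wave [4]. Gubser and Hashimoto [5] solved the dilaton problem at all energies with Mathieu functions. Cvetič, Lü and Vázquez-Poritz [6] found that the uncoupled fields of [3] have the same probabilities as the dilaton. In the cases with shifted angular momentum their evidence was numerical.

Less is known away from extremality. The minimal scalar was studied in [7], and the uncoupled fields of [3] in [8]. Among metric perturbations, gravitons polarized along the brane are minimal scalars [2], and the s-wave breathing mode of the extremal brane was studied in [9]. To our knowledge there is no treatment of the general partial waves that mix with the graviton, or of the coupled two-form, at nonzero temperature.

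In this paper we treat all 128 bosonic polarizations, for all partial waves and all temperatures, with no momentum along the brane. We obtain three results.

1. Every perturbation is a unique sum of channels, each equivalent to the single equation (2.5). The absorption matrix is diagonal in an explicit basis that does not depend on the frequency.
2. The low energy probability of each channel is given in closed form by (6.3)–(6.5).
3. In the extremal limit each probability equals a Mathieu probability of [5], at every energy.

Two earlier ideas are used. The first is the map, by duality and a boost, from a charged brane to a neutral black string. It was applied to absorption in [10] and to instabilities in [11]. The perturbations of the string are themselves coupled [12].

The second idea is the hidden symmetry that comes from a conformal Killing-Yano tensor. It separates the Maxwell and Proca equations [13], and section 4 is an elementary version of the static limit of that result [14], extended to other forms and to vector gravitons. For massive spin two, Dias and Santos recently found the symmetry operator on the Kerr background [15]; see also [16], and [17] for rotating holes in higher dimensions. The operator of section 5 is theirs, written in general dimension. We derive from it the radial equations, the completeness and the orthogonality that the absorption problem needs.

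## 2. Basic relations

### 2.1. Field equations and separation of variables

The black three-brane has the metric

$$ds^2=H^{-1/2}(-f\,dt^2+dx^idx^i)+H^{1/2}\Big(\frac{dr^2}{f}+r^2ds^2_{S^5}\Big),\qquad f=1-\frac{r_0^4}{r^4},\quad H=1+\frac{R^4}{r^4}.\tag{2.1}$$

We write $R^4=r_0^4\sinh^2\chi$ and $\theta=\tanh\chi$, with $0<\theta<1$. The temperature is $T=1/(\pi r_0\cosh\chi)$, and the five-form flux is proportional to $R^4/\theta$. The extremal limit is $\theta\to1$ at fixed $R$. Perturbations are proportional to $e^{-i\omega t}$, with $\omega>0$, and are independent of the $x^i$.

We use the following standard fact [18]. Type IIB supergravity restricted to fields independent of three coordinates is equivalent, by three T-dualities and a lift, to eleven-dimensional supergravity restricted to fields independent of four coordinates. The image of (2.1) is the vacuum solution

$$ds^2=-f\,d\tau^2+\frac{dr^2}{f}+r^2ds^2_{S^5}+dz^2+d\tilde x^id\tilde x^i,\qquad t=\tau\cosh\chi-z\sinh\chi .\tag{2.2}$$

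Perturbations are then proportional to $e^{-i\Omega\tau+i\mu z}$, where

$$\Omega=\omega\cosh\chi,\qquad \mu=\omega\sinh\chi,\qquad \Omega^2-\mu^2f=\omega^2H.\tag{2.3}$$

The map dualizes some form fields. This needs no integration, since a closed form $F\propto e^{-i\omega t}$ equals $d(i\,\iota_{\partial_t}F/\omega)$. The map is therefore one-to-one on perturbations modulo gauge, with coefficients meromorphic at $r_0$. At infinity it is a fixed unitary change of the basis of polarizations.

The four-form field strength vanishes in (2.2), so the eleven-dimensional metric and three-form decouple. Sort their components by the number of indices along $\tilde x^i$. They become free massless fields on the eight-dimensional black string: seven scalars, six one-forms, three two-forms, one three-form and a graviton.

We call the space with coordinates $(\tau,r,z)$ the base. We expand in harmonics $Y$ on $S^5$, labelled by an integer $k$, and put $\nu=k+2$. In a form potential the exact harmonics can be gauged away. What remains are terms $A\wedge Y$, where $A$ is a form on the base and $Y$ is a coclosed $m$-form with Hodge eigenvalue $(k+m)(k+4-m)$. With $F=dA$ and $j=2-m$, the field equation on the base is

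$$\nabla\cdot\big(r^{2j+1}F\big)=\lambda\,r^{2j-1}A,\qquad \lambda=\nu^2-j^2 .\tag{2.4}$$

Two parts of the graviton also obey (2.4) [19]:

- For transverse traceless harmonics, $h_{\alpha\beta}=r^2AY_{\alpha\beta}$, with $A$ a scalar and $j=2$.
- For transverse vector harmonics, the components of $h$ with one base index are $r^2AY_\alpha$, with $A$ a one-form and $j=3$.

Any remaining field equation in these cases is the divergence of (2.4). Only the graviton with scalar harmonics is not of this form.

### 2.2. The radial equation

Let $D=r\,d/dr$. We will reduce every field to an equation

$$\boxed{\;\mathcal H^{e}(D+2j)\big(f\,\mathcal H^{-e}D\Phi\big)+\Big[\frac{\omega^2r^2H}{f}-\lambda+\zeta\Big(1-\frac1{\mathcal H}\Big)\Big]\Phi=0,\qquad \mathcal H=1+a\frac{R^4}{r^4}.\;}\tag{2.5}$$

Here $\lambda=\nu^2-j^2$, and $e=0,1,2$ will be called the type. The constants $a>0$ and $\zeta$ are real and independent of $\omega$. The conserved flux is

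$$r^{2j}\,\mathcal H^{-e}f\;{\rm Im}\,(\bar\Phi D\Phi).\tag{2.6}$$

### 2.3. Scattering matrices

At the horizon we impose the usual ingoing condition. The components of the perturbation must be $(r-r_0)^{-i\omega/4\pi T}$ times functions meromorphic at $r_0$. Any linear differential map with meromorphic coefficients preserves this condition.

The ingoing solution of (2.5) behaves at large $r$ as $r^{-j-1/2}(\Phi_{\rm in}e^{-i\omega r}+\Phi_{\rm out}e^{i\omega r})$. Its absorption probability is

$$\mathcal P=1-|\Phi_{\rm out}/\Phi_{\rm in}|^2 .\tag{2.7}$$

When several polarizations share a harmonic, the incident and reflected amplitudes are vectors. We normalize them so that the flux is the squared norm. They are related by a matrix $S$, and the absorption matrix is $1-S^\dagger S$.

## 3. Scalars and two-forms on the base

If $A$ is a scalar, (2.3) and (2.4) give (2.5) at once, with

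$$e=0,\qquad \zeta=0 .\tag{3.1}$$

If $A$ is a two-form and $\lambda>0$, put $\Phi=r^{2j+1}\ast F$. Equation (2.4) says $d\Phi=\pm\lambda r^{2j-1}\ast A$, so $\Phi$ determines $A$. Substituting back gives the scalar equation with $j$ replaced by $-j$. The fluxes of $A$ and $\Phi$ are proportional.

A two-form with $\lambda=0$ has constant $\Phi$, and so is pure gauge for $\omega\ne0$. A three-form on the base vanishes if $\lambda>0$ and is pure gauge if $\lambda=0$.

## 4. One-forms on the base

Let $A$ be a one-form, and first take $\lambda>0$. The components of (2.4) are

$$\begin{aligned}
f(D+2j)(rF_{r\tau})&=\lambda A_\tau+\mu r^2(\Omega A_z+\mu A_\tau),\\
f(D+2j)(rfF_{rz})&=\lambda fA_z-\Omega r^2(\Omega A_z+\mu A_\tau),\\
\lambda fA_r&=-ir^2(\Omega F_{r\tau}+\mu fF_{rz}).
\end{aligned}\tag{4.1}$$

The last equation eliminates $A_r$ from $F_{r\tau}=\partial_rA_\tau+i\Omega A_r$ and $F_{rz}=\partial_rA_z-i\mu A_r$. This leaves four first order equations. Introduce the vectors

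$$\boldsymbol\Phi=\begin{pmatrix}\Omega A_z+\mu A_\tau\\ r(\Omega F_{r\tau}+\mu fF_{rz})/\sqrt\lambda\end{pmatrix},\qquad 
\boldsymbol\Psi=\frac1\Omega\begin{pmatrix}rfF_{rz}\\ \sqrt\lambda\,A_\tau\end{pmatrix}.$$

By (2.3), the four equations are

$$f(D-\mathsf N)\boldsymbol\Phi=\omega^2H\boldsymbol\Psi,\qquad 
f(D+\mathsf N+2j)\boldsymbol\Psi=\Big(\frac{\lambda f}{\Omega^2}-r^2\Big)\boldsymbol\Phi,\qquad
\mathsf N=\begin{pmatrix}0&\theta\sqrt\lambda\\ \theta\sqrt\lambda&-2j\end{pmatrix}.\tag{4.2}$$

The radial flux of $A$ is $r^{2j}\,{\rm Im}(\boldsymbol\Phi^\dagger\boldsymbol\Psi)$.

The only matrix in (4.2) is $\mathsf N$, which is real, symmetric, and independent of $r$ and $\omega$. So one rotation diagonalizes both the equations and the flux. The eigenvalues obey $\gamma(\gamma+2j)=\theta^2\lambda$, that is

$$\gamma_\pm=-j\pm\sqrt{j^2+\theta^2\lambda}\,.\tag{4.3}$$

Along an eigenvector, eliminating $\Psi$ gives

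$$(D+\gamma+2j)\Big[\frac fH(D-\gamma)\Phi\Big]=\Big(\frac{\lambda}{\cosh^2\chi}-\frac{\omega^2r^2}{f}\Big)\Phi .\tag{4.4}$$

Expand the left side, using $D(f/H)=4(1-f)\cosh^2\chi/H^2$ and $H+f\sinh^2\chi=\cosh^2\chi$. The result is (2.5) with

$$e=1,\qquad a=1,\qquad \zeta=-4\gamma/\theta^2 .\tag{4.5}$$

The case $\lambda=0$ occurs for $(j,k)=(2,0)$ and $(3,1)$. The last line of (4.1) is then a constraint. The upper components of $\boldsymbol\Phi$ and $\boldsymbol\Psi$ determine $F$, and they obey (4.2) with $\mathsf N$ replaced by $\gamma_+=0$. So there is just one channel.

## 5. The graviton with scalar harmonics

In this section the sphere has dimension $n$, so that $Df=(n-1)(1-f)$ and $\lambda=k(k+n-1)$. We need $n=5$, but the algebra is easier to follow with the letter. We put $s=-i\Omega$, and take $k\ge2$ until section 5.5.

### 5.1. The symmetry operator

Since $\mu\neq0$, we can gauge away all components of the graviton with a $z$ index, and this fixes the gauge completely. What remains is a symmetric tensor $\psi_{MN}$ on the Schwarzschild factor. The linearized Einstein equations are

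$$\psi^M{}_M=0,\qquad \nabla^M\psi_{MN}=0,\qquad \mathcal L\psi_{MN}\equiv(\Box-\mu^2)\psi_{MN}+2R_{MPNQ}\psi^{PQ}=0 .\tag{5.1}$$

The two-form $\Lambda=r\,d\tau\wedge dr$ and the Killing vector $\xi=\partial_\tau$ satisfy

$$\nabla_P\Lambda_{MN}=g_{PM}\xi_N-g_{PN}\xi_M .\tag{5.2}$$

Define

$$(\Lambda\psi)_{MN}=\Lambda_M{}^P\psi_{PN}+\Lambda_N{}^P\psi_{MP},\qquad W_M=\xi^P\psi_{PM},\qquad U_N=\nabla^M(\Lambda\psi)_{MN},$$

$$Q\psi=\Lambda\psi+2\nabla_{(M}V_{N)},\qquad \mu^2V=2W-U.\tag{5.3}$$

In four dimensions $Q$ is the operator $\mathcal K_1$ of [15], up to a sign and a multiple of $\partial_\tau$. We now show that it maps solutions of (5.1) to solutions.

The Riemann tensor is invariant under boosts of the $(\tau,r)$ plane, so the curvature term in $\mathcal L$ commutes with $\Lambda$. From (5.2) and $\Box\Lambda_{MN}=2\nabla_M\xi_N$ we get

$$\mathcal L(\Lambda\psi)=4\nabla_{(M}W_{N)} .\tag{5.4}$$

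We have $\nabla\cdot W=0$, because $\xi$ is Killing and $\psi$ is transverse. Also $\nabla^N(\Lambda_M{}^P\psi_{PN})=W_M$. Two divergences commute on a Ricci-flat space, so $\nabla\cdot U=2\nabla\cdot W=0$. Hence $\nabla\cdot V=0$, and $Q\psi$ is traceless.

On a Ricci-flat space $\mathcal L$ goes over to $\Box-\mu^2$ when commuted through the divergence or the symmetrized gradient. The divergence of (5.4) is therefore $(\Box-\mu^2)U=2\Box W$, which gives

$$(\Box-\mu^2)V=-2W.$$

Together with (5.4) this gives $\mathcal L(Q\psi)=0$. Finally, $\nabla\cdot Q\psi=U+\Box V=U+\mu^2V-2W=0$.

### 5.2. Components

Let $\hat g$ be the metric of the unit sphere, and let $Y_\alpha$ and $Y_{\alpha\beta}$ be the first and second covariant derivatives of $Y$. Write

$$\psi_{\tau\tau}=AY,\quad f\psi_{\tau r}=BY,\quad f^2\psi_{rr}=CY,\quad \psi_{\tau\alpha}=PY_\alpha,\quad rf\psi_{r\alpha}=yY_\alpha,\quad \psi_{\alpha\beta}=K\hat g_{\alpha\beta}Y+GY_{\alpha\beta},$$

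$$V=\Big(v_0\,d\tau+\frac{v_1}{rf}\,dr\Big)Y+v\,dY .$$

For any symmetric tensor of this form, the coefficients of $Y$ and $Y_\alpha$ in the divergence are

$$\begin{aligned}
r^2(\nabla\cdot\psi)_\tau&=-sr^2A/f+(D+n-1)(rB)-\lambda P,\\
rf(\nabla\cdot\psi)_r&=-srB/f+(D+n)C+(A-C)\,Df/2f-\big[\lambda y+f(nK-\lambda G)\big]/r^2,\\
r^2(\nabla\cdot\psi)_\alpha&=-sr^2P/f+(D+n-1)y+K-(\lambda-n+1)G .
\end{aligned}$$

The action of $\Lambda$ is

$$(A,B,C,P,y,K,G)\ \to\ \big(2rB,\ r(A+C),\ 2rB,\ y,\ r^2P,\ 0,\ 0\big),$$

and tracelessness reads $r^2(C-A)=f(\lambda G-nK)$. These formulas give

$$f(D+n-1)y=sr^2P+f\big[(\lambda-n+1)G-K\big],\tag{5.5}$$

$$\mu^2v_1=s(\lambda G-nK)-\lambda P,\tag{5.6}$$

$$\mu^2v=sy/f-(D+n-1)P,\tag{5.7}$$

$$sr^2v_0=f\big[(D+n-1)v_1-\lambda v\big].\tag{5.8}$$

Equation (5.5) is $(\nabla\cdot\psi)_\alpha=0$. Equation (5.6) is the $r$ component of $\mu^2V=2W-U$, simplified with the trace condition and $(\nabla\cdot\psi)_\tau=0$. Equation (5.7) is its sphere component, and (5.8) is $\nabla\cdot V=0$.

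We denote the components of $Q\psi$ by tildes. The ones we need are

$$\tilde G=2v,\qquad \tilde K=2v_1,\qquad \tilde P=y+sv+v_0,\qquad \tilde y=r^2P+f(D-2)v+v_1 .\tag{5.9}$$

### 5.3. Outer region

In an orthonormal frame, $\mathcal L\psi=0$ differs from a set of free radial wave equations by terms of order $r^{-2}$. Each solution is therefore a sum of waves $r^{-n/2}e^{i\varpi r}$, with $\varpi=\pm\omega$, multiplied by asymptotic series in $1/r$. It is determined by its leading amplitudes.

The trace and the divergence obey equations of the same kind. So they vanish exactly when the leading polarization is traceless and transverse. This leaves three amplitudes for each sign of $\varpi$, and a six-dimensional space of solutions. Omitting the factor $r^{-n/2}e^{i\varpi r}$, we define the amplitudes by

$$nK-\lambda G\simeq g_0r^2,\qquad P\simeq g_1r,\qquad G\simeq g_2r^2 .$$

Equation (5.5) gives $y\simeq sg_1r^2/i\varpi$. The flux is proportional to the integral of $\bar\psi_{MN}\psi^{MN}$ over the sphere. This is the squared norm of the vector

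$$\Big(\sqrt{\tfrac{n+1}{n}}\;g_0,\ \ \sqrt{2\lambda}\,\frac{\mu}{\varpi}\,g_1,\ \ -\sqrt{\tfrac{\lambda(n-1)(\lambda-n)}{n}}\;g_2\Big).\tag{5.10}$$

To find the action of $Q$ on the amplitudes we may set $f=1$, since $f-1=O(r^{-4})$ for $n=5$. We have $s^2+\mu^2=-\omega^2$, and (5.6)–(5.8) give

$$\mu^2v_1\simeq-sg_0r^2,\qquad v\simeq ig_1r^2/\varpi,\qquad \mu^2v_0\simeq-i\varpi g_0r .$$

These fix $\tilde g_0$ and $\tilde g_2$. For $\tilde g_1$, equations (5.5), (5.7) and (5.9) give

$$\mu^2\tilde P=\mu^2v_0-\omega^2y-r^{-2}(D+n-3)\big[(D+n-1)y+K-(\lambda-n+1)G\big].$$

Now $[(D+n-3)(D+n-1)+\omega^2r^2]\,y\simeq i\varpi(n+1)\,r\,y$, whatever the subleading terms in $y$ are. Therefore

$$\begin{aligned}
\tilde g_0&=-2ns\,g_0/\mu^2-2i\lambda g_1/\varpi,\\
\mu^2\tilde g_1&=-(n+1)s\,g_1-\frac{i\varpi}{n}\big[(n+1)g_0-(n-1)(\lambda-n)g_2\big],\\
\tilde g_2&=2ig_1/\varpi .
\end{aligned}$$

On the vector (5.10) this says $Q=(s/\mu^2)\,\mathsf J$, for either sign of $\varpi$, where

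$$\mathsf J=\begin{pmatrix}-2n&J_1&0\\ J_1&-(n+1)&J_2\\0&J_2&0\end{pmatrix},\qquad J_1=\theta\sqrt{\frac{2\lambda(n+1)}n},\qquad J_2=\theta\sqrt{\frac{2(n-1)(\lambda-n)}n}\,.\tag{5.11}$$

This matrix is real, symmetric and independent of $\omega$. Its eigenvalues $u$ solve

$$u(u+n+1)(u+2n)=\theta^2\big[4\lambda(u+n-1)-2(n-1)(u+2n)\big],\tag{5.12}$$

and its eigenvectors are proportional to $\big(J_1/(u+2n),\,1,\,J_2/u\big)$.

For $n=5$, the left side of (5.12) minus the right side is positive at $u=-10$ and $u=-6$. It is negative at $u=-4$ and $u=0$. So the roots satisfy

$$u_1<-10,\qquad -6<u_2<-4,\qquad u_3>0 .\tag{5.13}$$

The six-dimensional solution space is thus a direct sum of three two-dimensional eigenspaces of $Q$. Their polarizations at infinity are mutually orthogonal. The projections onto them are polynomials in $Q$, and so preserve the ingoing condition.

### 5.4. The radial equation

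Let $Q\psi=q\psi$, with $q=su/\mu^2$. Define

$$c=\frac{u+2n}{2\lambda},\qquad \kappa=\frac{u}{2\theta^2},\qquad \eta=\frac{2\kappa+n-1}{u+n-1},\qquad E=\frac{2c\mu^2r^2}{u}.$$

The cubic (5.12) is equivalent to the first of the relations

$$\frac1c=\kappa+\eta,\qquad 2\lambda c\eta=\frac2c+(n-1)(1+\eta),\tag{5.14}$$

and the second follows from the first. We also have

$$\eta-1=\frac1{a\sinh^2\chi},\qquad a\equiv\frac{u+n-1}{u}.$$

By (5.13), $c\ne0$, $a>0$ and $\eta>1$.

From (5.9), $v=qG/2$ and $v_1=qK/2$. Equation (5.6) and the equation $\tilde P=qP$ then give

$$P=s\Pi,\qquad \Pi\equiv G-cK,\qquad v_0=-y-\kappa(2\Pi-G).\tag{5.15}$$

Equation (5.7), the equation $\tilde y=qy$, and equations (5.8) and (5.5) become, in that order,

$$\begin{aligned}
f(D+n-1)\Pi&=y-ufG/2,\\
f(D-2)G&=2y-K-E\Pi/c,\\
f(D+n-1)K&=\lambda fG+Ev_0/c,\\
f(D+n-1)y&=-\kappa E\Pi/c+f\big[(\lambda-n+1)G-K\big].
\end{aligned}\tag{5.16}$$

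The first three agree with $\Pi=G-cK$ only if

$$y=K-fG+EZ,\qquad Z\equiv v_0+\Pi/c .\tag{5.17}$$

We use (5.17) three times. We insert it in the expression (5.15) for $v_0$. We insert it in the second line of (5.16). We apply $f(D+n-3)$ to it and use (5.16), upon which all terms without a factor $E$ cancel. The three results are

$$\begin{aligned}
2\eta\Pi&=(\eta-f)G+(1+E)Z,\\
cfDG&=G-(1+E)\Pi+2cEZ,\\
cf(D+n-1)Z&=(\eta-f)\Pi-Z .
\end{aligned}\tag{5.18}$$

Put $b=\eta-f$, which is positive, and $\Sigma=\eta+f-Eb$. Eliminating $\Pi$ gives

$$2c\eta fDG=\Sigma G+\big[4c\eta E-(1+E)^2\big]Z,\qquad 2c\eta f(D+n-1)Z=b^2G-\Sigma Z .\tag{5.19}$$

Solve the second equation for $G$ and substitute in the first. Use (5.14) and the identity

$$\Sigma^2+b^2\big[4c\eta E-(1+E)^2\big]=4\eta f+4\eta Eb(cb-1).$$

The terms containing $E$ combine into a multiple of $r^2(\Omega^2-\mu^2f)$. For $\Phi=r^{n-1}Z$ we obtain

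$$b^2(D-n+1)\big(fb^{-2}D\Phi\big)+\Big[\frac{r^2(\Omega^2-\mu^2f)}{f}-\lambda+\frac{2(n-1)(1-f)}{cb}\Big]\Phi=0 .\tag{5.20}$$

For $n=5$ we have $b=(\eta-1)\mathcal H$. So (5.20) is (2.5) with

$$e=2,\qquad j=-2,\qquad a=\frac{u+4}{u},\qquad \zeta=\frac8c=8(\kappa+\eta).\tag{5.21}$$

So far these are necessary conditions. For the converse, note that $\Phi$ determines $G$, $\Pi$, $K$ and $y$, and hence $V$. It then determines

$$\psi=(q-\Lambda)^{-1}\,2\nabla_{(M}V_{N)} .\tag{5.22}$$

The inverse exists because $q$ is imaginary and nonzero, while $\Lambda$ has real eigenvalues. The map $\psi\mapsto\Phi$ is therefore one-to-one on the eigenspace. The eigenspace and the solution space of (5.20) both have dimension two, so the map is a bijection. Its coefficients are rational in $r$ in both directions, so it respects the ingoing condition.

At large $r$, (5.19) gives $G\simeq-EZ/(\eta-1)$, and $P=s\Pi$ gives $K\simeq G/c$. Hence $g_0=-ug_2/2c$ is a nonzero multiple of the amplitude of $\Phi$. The multiple is the same for both signs of $\varpi$, and so is the eigenvector of $\mathsf J$. The ratio of reflected to incident flux is therefore $|\Phi_{\rm out}/\Phi_{\rm in}|^2$.

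### 5.5. The cases $k=1$ and $k=0$

For $k=1$ we have $Y_{\alpha\beta}=-\hat g_{\alpha\beta}Y$, so $\psi$ contains only $K-G$. There are two polarizations, and $\mathsf J$ is replaced by its upper $2\times2$ block. The eigenvalues are $u_1$ and $u_2$, in the ranges (5.13). In each eigenspace we fix the redundancy in $K$ and $G$ by requiring $qG=2v$. Section 5.4 then applies unchanged.

For $k=0$ there is one polarization. Regard $c=1/(\kappa+\eta)$ and $\lambda=(u+2n)/2c$ as rational functions of $u$. The statement that (5.22) solves the radial field equations whenever $\Phi$ solves (5.20) is a set of rational identities in $u$ and $r$. They hold for the infinitely many roots $u$ with $k\ge2$, so they hold identically.

Now set $u=u_1=-2n$, so that $\lambda=0$. All the formulas are regular there, since $\eta>1$ and $1/c=-(n-1)(1+\eta)/2$. The functions $P$, $y$ and $G$ drop out of the equations for $A,B,C,K$. Since $g_0\ne0$ for nonzero amplitude of $\Phi$, we obtain the whole two-dimensional space of $k=0$ solutions.

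## 6. Absorption probabilities

### 6.1. The channels

Table 1 collects the results of sections 3–5. The first column gives the type IIB fields, as identified by the duality rules. There $B$ stands for the two two-form potentials, $C$ for the four-form and $h$ for the metric. The second column gives the corresponding field on the black string.

| IIB fields | On the string | Harmonic | Copies | Type | $j$ | Lowest $k$ | $\ell$ |
|---|---|---|---|---|---|---|---|
| dilaton, axion, traceless $h_{ij}$ | scalar | scalar | 7 | 0 | $2$ | 0 | $k$ |
| $B_{i\alpha}$ | 1-form | vector | 6 | 0 | $1$ | 1 | $k$ |
| $B_{ij},B_{0i},B_{ri}$ | 1-form | scalar | 6 | 1 | $2$ | 0, 1 | $k+1,\ k-1$ |
| $B_{0\alpha},B_{r\alpha}$ | 3-form | vector | 2 | 0 | $-1$ | 1 | $k$ |
| $B_{\alpha\beta}$ | 3-form | 2-form | 1 | 1 | $0$ | 1, 1 | $k+1,\ k-1$ |
| $C_{ij\alpha\beta}$ | 2-form | 2-form | 3 | 0 | $0$ | 1 | $k$ |
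| $h_{i\alpha}$ with $C$ | 2-form | vector | 3 | 1 | $1$ | 1, 1 | $k+1,\ k-1$ |
| $h_{0i},h_{ri}$ with $C$ | 2-form | scalar | 3 | 0 | $-2$ | 1 | $k$ |
| $h_{\alpha\beta}$ | graviton | tensor | 1 | 0 | $2$ | 2 | $k$ |
| $h_{0\alpha},h_{r\alpha}$ with $C$ | graviton | vector | 1 | 1 | $3$ | 1, 2 | $k+1,\ k-1$ |
| remaining $h$ and $C$ | graviton | scalar | 1 | 2 | $-2$ | 0, 1, 2 | $k+2,\ k,\ k-2$ |

*Table 1: The channels. Multiple entries are ordered as $\gamma_+,\gamma_-$ for type 1 and as $u_1,u_2,u_3$ for type 2. The last column is derived in section 6.3.*

A row of type $e$ has $e+1$ channels per copy. Scalar, vector, two-form and tensor harmonics carry $1$, $4$, $6$ and $9$ polarizations. With these weights the rows add up to $128$.

We have shown that, for each row and each harmonic,

$$1-S^\dagger S=\sum_i\mathcal P_i\;\mathbf e_i\mathbf e_i^\dagger .\tag{6.1}$$

Here $\mathcal P_i$ is the probability (2.7) for equation (2.5), with the parameters (3.1), (4.5) or (5.21). The $\mathbf e_i$ are the unit eigenvectors of $\mathsf N$ for type 1, and of $\mathsf J$ for type 2. Equation (6.1) is exact at every frequency and temperature.

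### 6.2. Low energy

We take $\omega\to0$ at fixed $r_0$ and $\chi$, and match two regions.

In the inner region, $\omega r\ll1$, we drop $\omega$ from (2.5). The ingoing solution reduces to the static solution $\Phi_0$ that is regular at the horizon. Normalize it by $\Phi_0(r_0)=1$, and define $\mathcal C$ by $\Phi_0\simeq\mathcal C\,(r/r_0)^{\nu-j}$ at large $r$. The flux (2.6) into the horizon is $\Omega r_0^{2j+1}\mathcal H(r_0)^{-e}$.

In the outer region we set $f=H=\mathcal H=1$. To leading order $\Phi=A_0r^{-j}J_\nu(\omega r)$, which has incident flux $|A_0|^2/2\pi$. Matching gives $A_0(\omega/2)^\nu=\mathcal C\,\Gamma(\nu+1)\,r_0^{j-\nu}$. Therefore

$$\mathcal P\simeq\frac{4\pi\cosh\chi\,(\omega r_0/2)^{2\nu+1}}{\mathcal H(r_0)^e\,\mathcal C^2\,\Gamma(\nu+1)^2}.\tag{6.2}$$

**Type 0.** The static equation is $(D+2j)(fD\phi)=\lambda\phi$. Its regular solution is

$$\phi_j=(r/r_0)^{\nu-j}\,{}_2F_1\Big(\frac{j-\nu}4,\,1-\frac{j+\nu}4;\,1;\,f\Big).$$

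Gauss's formula at $f=1$ gives the constant $\mathcal C=\mathcal C_j$, and

$$\mathcal P\simeq\mathcal G_j\equiv4\pi\cosh\chi\,\Big(\frac{\omega r_0}2\Big)^{2k+5}\left[\frac{\Gamma\big(1+\frac{\nu-j}4\big)\,\Gamma\big(\frac{\nu+j}4\big)}{\Gamma(\nu/2)\,\Gamma(\nu+1)}\right]^2 .\tag{6.3}$$

**Type 1.** Take $\Phi_0=\phi_j+(\gamma/\lambda)fD\phi_j$, or $\Phi_0=1$ if $\lambda=0$. Then $(f/H)(D-\gamma)\Phi_0=fD\phi_j/\cosh^2\chi$, and (4.4) holds at $\omega=0$. We have $\mathcal C=\mathcal C_j\,[1+\gamma/(\nu+j)]$ and $\mathcal H(r_0)=\cosh^2\chi$. So

$$\mathcal P_\pm\simeq\frac{\mathcal G_j}{\cosh^2\chi}\left[\frac{\nu+j}{\nu\pm\sqrt{j^2+\theta^2\lambda}}\right]^2 .\tag{6.4}$$

For $\lambda=0$ only the upper sign occurs. For $\lambda>0$ the square root is less than $\nu$, so the denominator does not vanish.

**Type 2.** At $E=0$, the first two lines of (5.18) give $Z=(\eta+f)G-2c\eta fDG$. By (5.14), the third line then reads $(D+4)(fDG)=\lambda G$. So $G=\phi_2$, and

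$$\mathcal C=\mathcal C_2\,\frac{\eta+1-2c\eta k}{\eta},\qquad \mathcal H(r_0)=\frac{\eta}{\eta-1}.$$

The constant $\mathcal C$ is nonzero, because (5.14) implies

$$(\eta+1-2c\eta k)\big(\eta+1+2c\eta(k+4)\big)=(\eta-1)^2 .$$

For each root $u$ we obtain

$$\mathcal P\simeq\mathcal G_2\left[1+2\varrho-\frac{(u+10)(1+\varrho)}{k+4}\right]^{-2},\qquad \varrho=\frac{u+4}{u}\sinh^2\chi .\tag{6.5}$$

For example, the s-wave of the two-form is absorbed with $1/\cosh^2\chi$ times the probability of the dilaton s-wave. For the s-wave of the breathing mode the factor is $(1+\frac65\sinh^2\chi)^{-2}$.

### 6.3. The extremal limit

The dilaton partial wave $\ell$ on the extremal brane obeys

$$D^2\varphi+\big[\omega^2r^2H-(\ell+2)^2\big]\varphi=0,\tag{6.6}$$

which is the modified Mathieu equation in $\log r$. Let $\mathcal P^{\rm M}_\ell(\omega R)$ be its absorption probability, found exactly in [5]. At low energy

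$$\mathcal P^{\rm M}_\ell\simeq\frac{4\pi^2\,(\omega R/2)^{4\ell+8}}{[\Gamma(\ell+2)\Gamma(\ell+3)]^2}.\tag{6.7}$$

We now show that, at any fixed $\omega$ and $R$,

$$\lim_{r_0\to0}\mathcal P=\mathcal P^{\rm M}_\ell(\omega R),\tag{6.8}$$

with $\ell$ as in Table 1.

First, the limit can be taken in the equation. Put $dx=H^{1/2}dr/f$ and $\hat\Phi=(r^{2j+1}H^{1/2}\mathcal H^{-e})^{1/2}\Phi$. Then (2.5) becomes $-\partial_x^2\hat\Phi+\mathcal V\hat\Phi=\omega^2\hat\Phi$, with $\mathcal V=f\,\mathcal U/(r^2H)$. The function $\mathcal U$ is a polynomial in $f$, $1/H$ and $1/\mathcal H$. These three lie in $[0,1]$, and the coefficients stay bounded as $\theta\to1$. Hence

$$|\mathcal V|\,dx\le{\rm const}\cdot\frac{dr}{r^2H^{1/2}},$$

and the right side is integrable on $0<r<\infty$. By dominated convergence in the Volterra series for the ingoing solution, $\mathcal P$ tends to the probability for (2.5) with $f=\theta=1$.

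It remains to reduce that equation to (6.6).

**Type 0.** Take $\varphi=r^j\Phi$. Then $\ell=k$.

**Type 1.** In the limit $\gamma+j=\pm\nu$, and (4.2) becomes

$$(D-\gamma)\Phi=\omega^2H\Psi,\qquad (D+\gamma+2j)\Psi=-r^2\Phi .$$

Eliminate $\Phi$ instead of $\Psi$. The function $\varphi=r^{j-1}\Psi$ obeys (6.6) with $\ell+2=|\gamma+j+1|$. So $\ell=k\pm1$.

**Type 2.** The roots tend to $u_1=-2k-10$, $u_2=-4$ and $u_3=2k-2$. For $u_2$ we have $a\to0$, so the equation becomes type 0 and $\ell=k$.

For the other two roots put $\sigma=k+4$ and $\sigma=-k$ respectively. Then $\lambda=\sigma(\sigma-4)$, $\zeta=-8\sigma$ and $a=(\sigma-1)/(\sigma+1)$. Equation (2.5) factorizes as

$$X\equiv\mathcal H^{-2}(D-\sigma)\Phi,\qquad (D+\sigma-4)X=-\omega^2r^2H\,\mathcal H^{-2}\Phi .$$

Define

$$\varphi=\frac{X}{r^4}+\frac{\omega^2\,\Phi}{2(\sigma-1)\,r^2\mathcal H}.$$

Using $(\sigma+1)(\mathcal H-1)=(\sigma-1)(H-1)$, we find

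$$(D+\sigma)\varphi=\frac{\omega^2\,\mathcal HX}{2(\sigma-1)\,r^2},\qquad (D-\sigma)(D+\sigma)\varphi=-\omega^2r^2H\varphi .$$

So $\ell+2=|\sigma|$, which gives $\ell=k+2$ for $u_1$ and $\ell=k-2$ for $u_3$.

Each of these maps $\Phi\mapsto\varphi$ has real coefficients that are rational in $r$. It preserves the ingoing factor $e^{i\omega R^2/r}$ at $r\to0$. At infinity it multiplies the incident and reflected amplitudes by nonzero complex conjugate numbers. It therefore preserves $\mathcal P$, and (6.8) follows. For $B_{\alpha\beta}$, and for the s-wave of the two-form, this proves the equalities found numerically in [6].

## 7. Analysis of solutions

We compare the results with what is known in special cases.

**Uncoupled fields.** At $\theta=1$, rows 1, 2, 4, 5 and 6 of Table 1 give the radial equations of [3], and (6.7) gives the probabilities found there. For $\theta<1$ these rows give the equations of [8]. In row 5 the agreement requires the factor $1/\theta$ in the background five-form, which is omitted in [8].

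**The coupled two-form.** At extremality, row 3 can be checked without any duality. In the notation of section 7 of [3], put

$$X_1=a_{12}-ia_{03},\qquad X_2=DX_1+\omega r\,a_{r3},\qquad \mathcal O=D(D+2)+\omega^2r^2H-\lambda .$$

The type IIB equations given there imply $\mathcal OX_1=-2X_2$ and $\mathcal OX_2=8X_2-2\lambda X_1$. It follows that

$$r\,(X_2-kX_1)\qquad\text{and}\qquad r\,\big(X_2+(k+4)X_1\big)$$

obey (6.6) with $\ell=k+1$ and $\ell=k-1$. The entries left blank in Tables 2 and 3 of [3] are thus $\mathcal P^{\rm M}_{k\pm1}$. They scale as $\omega^{4k+12}$ and $\omega^{4k+4}$, and in this basis the two powers do not mix.

**The neutral limit.** As $\theta\to0$ the matrices $\mathsf N$ and $\mathsf J$ become diagonal. For $u_3$, the function $b$ tends to $[\lambda-5+15(1-f)]/15$. This is proportional to the function in the denominator of the Kodama-Ishibashi scalar potential [19]. With $n=2$, the same limit of (5.20) is Zerilli's equation for $\Phi/b$.

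**Operator dimensions.** Near extremality, (6.3)–(6.5) scale at fixed $R$ as

$$\mathcal P\propto\omega^{2k+5}\,T^{2\Delta-5},\qquad \Delta=k+4+2(\ell-k).$$

This gives $\Delta=k+4$ for type 0, $\Delta=k+6,\,k+2$ for type 1, and $\Delta=k+8,\,k+4,\,k$ for type 2. These are the dimensions that follow from the spectrum on $AdS_5\times S^5$ [20].

It was observed in [3] that a field with $\Delta=k+m$ has extremal probability of order $\omega^{4k+2m}$. Equations (6.7) and (6.8) establish this rule for every bosonic channel.

## 8. Discussion

The region between flat space and the throat acts on the bosonic fields in a simple way. It selects a basis of polarizations, and presents each basis vector with a one-dimensional barrier. The basis depends on the brane only through $\theta$, and not on the energy. At extremality every barrier is equivalent to that of a dilaton partial wave. Away from extremality this degeneracy is lifted, by the amounts (6.3)–(6.5) at low energy. A microscopic model of the branes should reproduce both the basis and these factors.

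At nonzero temperature and general energy, our result is the single equation (2.5) for each channel, and we do not have its solution in closed form. We have also not treated the fermions, or waves with momentum along the brane. At nonzero temperature such momentum cannot be removed by a boost, and it obstructs the T-duality used in section 2.
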